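# On Multi-Server Private Information Retrieval with Private Coded Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the retrieval of one of $K$ messages, replicated at $N\ge2$ non-colluding servers, by a user who holds a random linear combination of $M$ messages that includes the desired one. The identities of the desired message and of the $M$ messages must be hidden from each server. This problem is known as PIR-PCSI-II. Kazemi et al. achieved the rate $(1+1/N+\cdots+1/N^{K-M})^{-1}$ and left its optimality open. We show that this rate is strictly suboptimal for every $N\ge2$ and $2\le M\le K-1$. To measure the loss, write the capacity as $(1-1/N)/(1-N^{-\kappa})$, so that the known rate corresponds to $\kappa=K-M+1$. We prove that $\kappa\ge\lfloor (K-M)/2\rfloor+1$, and that this bound is the limit of $\kappa$ as $N\to\infty$, for all $K$ and $M$. Thus, with many servers, half of the terms in the known download cost can be removed. We also give an error bound that is uniform in $K$ and $M$, and show that $\kappa\le K/2$ for every $N$. The capacity is found exactly for two servers with $M=K-1$, and for any number of servers with $M=2$ and $K$ even or $K=3$.

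## I. Introduction

Private information retrieval (PIR) lets a user fetch a message from remote servers without telling any of them which message is wanted [1]. Its capacity is the largest number of desired bits per downloaded bit. For $K$ messages replicated at $N$ non-colluding servers, Sun and Jafar [2] found it to be $(1+1/N+\cdots+1/N^{K-1})^{-1}$. Kadhe et al. [3] showed that side information unknown to the servers reduces the download. When the user holds $M$ messages whose identities must also stay private, Chen et al. [4] proved that the capacity is that of PIR with $K-M$ messages.

Heidarzadeh et al. [5] introduced PIR with private *coded* side information (PIR-PCSI), in which the user holds just one linear combination of $M$ messages. The desired message lies outside the support of this combination in PIR-PCSI-I, and inside it in PIR-PCSI-II. For one server both problems are solved. PIR-PCSI-I has capacity $1/(K-M)$ [5]. PIR-PCSI-II has capacity $\max\{2/K,\,1/(K-M+1)\}$, with the regime $M\le (K+1)/2$ due to Lu and Jafar [6].

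The multi-server problems were posed by Kazemi, Karimi, Heidarzadeh and Sprintson [7]. They determined the capacity of PIR-PCSI-I. For PIR-PCSI-II they combined generalized Reed–Solomon codes with private computation [8] to achieve
$$\left(1+\frac1N+\cdots+\frac1{N^{K-M}}\right)^{-1},\tag{1}$$
and noted that the tightness of (1) is open. This question is the subject of the present work. We are not aware of a later improvement, although for $M=2$ one follows by combining [6] with the multi-message PIR schemes of Banawan and Ulukus [9], as recorded in Theorem 4(b).

We express the capacity $C$ through an *effective number of messages* $\kappa$, defined by
$$C=\frac{1-1/N}{1-N^{-\kappa}}.\tag{2}$$
Classical PIR has $\kappa=K$, and (1) says that $\kappa\le K-M+1$. Our results are listed in Table I.

**Table I.** Multi-server PIR-PCSI-II with $N\ge2$ and $2\le M\le K-1$.

| Regime | Result | Source |
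|---|---|---|
| All parameters | $\kappa\le K-M+1$ | [7] |
| All parameters | $\kappa\ge\lfloor (K-M)/2\rfloor+1$ | Thm. 1 |
| $N\to\infty$ | $\kappa\to\lfloor (K-M)/2\rfloor+1$ | Thm. 1 |
| All parameters | $\kappa\le\frac{K-M+3}{2}+\frac{2K}{\sqrt N\ln N}$ | Thm. 2 |
| All parameters | $\kappa<K-M+1$ and $\kappa\le K/2$ | Thm. 3 |
| $N=2$, $M=K-1\ge3$ | $C=3/4$ | Thm. 4 |
| $M=2$, and $K$ even or $K=3$ | $C$ exactly, over every field | Thm. 4 |

The contrast with one server is notable. There, a download of $K-M+1$ messages is optimal whenever $M>(K+1)/2$. With two or more servers its counterpart (1) is never optimal for $M<K$, and with many servers it has about twice as many terms as necessary, however large $M$ is.

For intuition, let $N=2$, $K=4$, $M=3$, and denote the messages by $a,b,c,d$, each a symbol of a large prime field. Absorb the secret coefficients into the messages, so that the side information is $a+b+c$, and suppose that $a$ is wanted. The user picks random $\tau_1,\tau_2$ and asks for the leading third of the digits of each of the following.

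| Server 1 | Server 2 |
|---|---|
| $\tau_1a+b+c$ | $\tau_2a+b+c$ |
| $3\tau_1a+b+2c+d$ | $4\tau_2a+b+2c+d$ |

Subtracting the side information from the first row, and one server from the other in the second row, gives the leading thirds of $(\tau_1-1)a$, $(\tau_2-1)a$ and $(3\tau_1-4\tau_2)a$. Up to a negligible overhead, these determine $a$. The rate is $3/4$, against $2/3$ in (1). The multipliers $\tau_n$ are invisible to a server because every message already carries a secret uniform coefficient. Once the evaluation points are shuffled, each server sees a random generalized Reed–Solomon code and nothing more.

The halving of $\kappa$ comes from a different scheme, in which each server is asked for part of a single linear combination. The secret coefficients hide everything about that combination except which messages it omits. A combination can be free of interference if it omits the $K-M$ messages outside the side information. The obstacle to omitting messages often is that two servers would return redundant answers if both omitted the desired message *and* the same second message of the side information. Each factor of $N$ therefore pays for two omissions instead of one.

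Several ingredients come from earlier work. Using the secret coefficients to hide a misalignment of the desired message, while downloading only part of each combination, is the idea of the single-server scheme in [6]. Queries with random supports follow [10], [11]. Our exterior-power blocks recast the signed sums of [8], and one of our choices of block multiplicities is the recursion of [9]. Downloading the interval in which a prime-field symbol lies was used for code repair by Con and Tamo [12], and separating signals by independent monomials goes back to [13]. The converse adapts the recursions of [2], [4], [9].

Section II formulates the problem and Section III states the results. Sections IV to VII contain the proofs, and Section VIII concludes.

*Notation:* $[a]=\{1,\dots,a\}$, $[a:b]=\{a,\dots,b\}$, and $W_T=(W_k)_{k\in T}$. The vector $1_S$ is the indicator of $S\subseteq[K]$, and $e_k=1_{\{k\}}$. Entropies are in $q$-ary units. Throughout,
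$$t=K-M,\qquad h=\lfloor t/2\rfloor,\qquad r=t+1.$$

## II. Problem Statement

Each of $N\ge2$ servers stores independent uniform messages $W_1,\dots,W_K\in\mathbb F_q^L$. The user has a uniformly chosen $M$-subset $S\subset[K]$, a uniformly chosen index $\theta\in S$, and independent uniform coefficients $\lambda_k\in\mathbb F_q^\times$ for $k\in S$. The user knows
$$Y=\sum_{k\in S}\lambda_kW_k$$
and wants $W_\theta$. We assume $2\le M\le K-1$, since for $M=K$ the rate (1) already equals $1$.

Let $\mathcal R$ collect $\theta$, $S$, the coefficients and the user's private randomness. It is independent of the messages. Server $n$ receives a query $Q_n$, which is a function of $\mathcal R$. It returns an answer $A_n$, which is a function of $(Q_n,W_{[K]})$ with values in an alphabet $\mathcal A_{Q_n}$. We require
$$\text{[Privacy]}\quad I(\theta,S;Q_n)=0\ \text{ for all } n\in[N],$$
$$\text{[Correctness]}\quad H(W_\theta\mid A_{[N]},Y,\mathcal R)=0.$$
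The coefficients need not stay private. The average download is
$$D=\sum_{n}\mathbb E\log_q|\mathcal A_{Q_n}|\ \ge\ \sum_nH(A_n\mid Q_n).$$
Let $C(q)$ be the supremum of the rate $L/D$ over all schemes and all $L$. Let $C=\sup_qC(q)$, and define $\kappa$ by (2).

This is the model of [7], with the conventions of [6] that queries are independent of the messages and that the download is averaged over queries.

**Remark 1.** Our converse bounds hold over every field and for all schemes, linear or not. Our achievable rates are approached as $q\to\infty$ through the primes. The results therefore apply whether $q$ is restricted to primes, as in [7], or ranges over prime powers.

## III. Main Results

Let $\sigma_h=1+1/N+\cdots+1/N^h$. We begin with a general converse and its tightness for many servers.

**Theorem 1.** *For all parameters,*
$$\frac1C\ \ge\ \begin{cases}\sigma_h,& K-M\text{ even},\\[2pt] \sigma_h+\dfrac1{2N^{h+1}},&K-M\text{ odd}.\end{cases}\tag{3}$$
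*For fixed $K,M$ and $N\to\infty$,*
$$\frac1C\ \le\ \begin{cases}\sigma_h+O(N^{-h-2}),& K-M\text{ even},\\[2pt] \sigma_h+\left(1-\dfrac1{K+h(M-1)}\right)\dfrac1{N^{h+1}}+O(N^{-h-2}),&K-M\text{ odd}.\end{cases}\tag{4}$$
*In particular, $\kappa\ge h+1$ for every $N$, and $\lim_{N\to\infty}\kappa=\lfloor (K-M)/2\rfloor+1$.*

The proof is in Section IV. The theorem determines the order of the gap between $C$ and $1-1/N$ for all $K,M$. When $K-M$ is even it also determines the leading constant.

The error terms in (4) depend on $K$ and $M$. The next theorem shows that the halving does not require $N$ to be large compared with $K$.

**Theorem 2.** *For all parameters,*
$$\kappa\le\frac{K-M+3}{2}+\frac{2K}{\sqrt N\,\ln N}.$$

The proof is in Section V. For few servers, the following bounds are more useful.

**Theorem 3.** *For all parameters, $\kappa\le K/2$. Moreover, with $o=\min\{N,r\}$,*
$$N^{\kappa}\le N^r-\left(1-\frac1o\right)N(N-1)^{r-1}.\tag{5}$$
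*Consequently, the rate (1) is strictly below capacity for every $N\ge2$ and $2\le M\le K-1$.*

The proof is in Section VI. The last assertion holds because $o\ge2$, and it answers the question of [7]. Theorems 1 and 3 also give $(K-M+1)/2\le\kappa\le K/2$. Hence for fixed $M$ and any number of servers, $\kappa$ is within a constant of $K/2$.

Finally, we give the cases in which our bounds meet.

**Theorem 4.**

*(a) If $N=2$ and $M=K-1\ge3$, then $C=3/4$.*

*(b) If $M=2$, then over every field,*
$$C(q)=\begin{cases}\dfrac{1-1/N}{1-N^{-K/2}},&K\text{ even},\\[8pt] \left(1+\dfrac1{2N}\right)^{-1},&K=3.\end{cases}$$

The proof is in Section VII.

## IV. Proof of Theorem 1

### A. Converse

For $T\subseteq[K]$ define
$$F(T)=\sum_{n}H(A_n\mid Q_n,W_T),$$
so that $D\ge F(\emptyset)$. Fix a value of $(\theta,S)$, and let $H_*$ and $I_*$ denote quantities conditioned on this value and on $\mathcal R$. Given $\mathcal R$, the law of $(A_n,W_{[K]})$ depends only on $Q_n$. By privacy, the law of $Q_n$ does not depend on $(\theta,S)$. Therefore
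$$F(T)=\sum_nH_*(A_n\mid W_T)\quad\text{for every value of }(\theta,S).\tag{6}$$

**Lemma 1.** *If $\theta\in S\setminus T$ and $|S\setminus T|\ge2$, then*
$$F(T)\ \ge\ L+\frac1N\sum_nH_*(A_n\mid W_T,Y,W_\theta)\ \ge\ L+\frac1NF(T\cup S).\tag{7}$$

*Proof.* By (6) and correctness,
$$F(T)\ge H_*(A_{[N]}\mid W_T,Y)=H_*(W_\theta\mid W_T,Y)+H_*(A_{[N]}\mid W_T,Y,W_\theta).$$
The first term is $L$, since $Y$ involves a message outside $T\cup\{\theta\}$. The second term is at least each single-server term, hence at least their average. Finally, $(Y,W_\theta)$ is a function of $W_S$ given $\mathcal R$, so the last inequality of (7) follows from (6). ∎

Apply Lemma 1 with $T=\emptyset$ and $S=[M]$. Then apply it for $i=1,\dots,h$ with $T=[M+2i-2]$, $S=[2i+1:M+2i]$ and $\theta=M+2i$. This gives
$$D\ge\sigma_hL+N^{-h-1}F([M+2h]),\tag{8}$$
which proves (3) when $t$ is even.

When $t$ is odd, $M+2h=K-1$. Lemma 1 with $T=[K-2]$ and $S=[t+1:K]$ gives $F([K-2])\ge L$. Since the messages are independent,
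$$I(A_n;W_k\mid Q_n,W_T)\le I(A_n;W_k\mid Q_n,W_T,W_{k'})\qquad(k\ne k').\tag{9}$$
The chain rule and (9) yield
$$F([K-2])\le F([K-1])+F([K-2]\cup\{K\}).$$
After exchanging the labels $K-1$ and $K$ if necessary, we have $F([K-1])\ge L/2$. Substituting into (8) completes the proof of (3).

### B. Achievability

We first reduce achievability to linear algebra over $\mathbb Q$. Let $x$ be a finite list of variables. A *design* assigns to each $(\theta,S)$ a random tuple $(\Gamma_1,\dots,\Gamma_N)$ with finitely many possible values. Each $\Gamma_n$ is a matrix with $K$ columns and entries in $\mathbb Q[x]$. Its rows describe the combinations requested from server $n$.

**Lemma 2.** *Suppose that a design has $f$ rows in total on average, and satisfies the following for some integer $m\ge1$.*

*(D1) For every outcome, the $\mathbb Q$-span of all rows contains $m$ vectors $\alpha_i1_S+\varphi_ie_\theta$, where $\alpha_i,\varphi_i\in\mathbb Q[x]$ and $\varphi_1,\dots,\varphi_m$ are linearly independent over $\mathbb Q$.*

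*(D2) For every large prime $p$ there is a set $\mathcal X$, containing at least half of all $\mathbb F_p$-valued points, with this property. If $x\in\mathcal X$ and $\mu\in(\mathbb F_p^\times)^K$ are drawn uniformly and independently of each other and of the outcome, then for each $n$ the law of $\Gamma_n(x)\,\mathrm{diag}(\mu)$ does not depend on $(\theta,S)$.*

*Then $\liminf_{p\to\infty}C(p)\ge m/f$.*

The proof is in the Appendix. The resulting schemes have perfect privacy and zero error.

In this section each server receives at most one row, which is specified by the set $Z_n\subseteq[K]$ of messages that it omits. Put $J_n=(Z_n\cap S)\setminus\{\theta\}$. Call a list $(Z_1,\dots,Z_N)$ *admissible* for $(\theta,S)$ if

1. the set $Z_n\setminus S$ is the same for all $n$;
2. any two of the sets $J_n$ are equal or disjoint;
3. $J_n$ and $J_{n'}$ are disjoint whenever $n\ne n'$ and $\theta\in Z_n\cap Z_{n'}$.

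**Lemma 3.** *Let $u$ be a nonzero, nonnegative function on the subsets of $[K]$. Suppose that for every $(\theta,S)$ the admissible lists can be given nonnegative weights so that each set $Z$ occurs with total weight $u(Z)$, counted with multiplicity. Then*
$$N^{-\kappa}\ge z:=\frac{u([K])}{\sum_Zu(Z)}.$$

*Proof.* Draw a list with probability proportional to its weight, and permute its entries uniformly. Then $\Pr(Z_n=Z)$ is proportional to $u(Z)$, for every $(\theta,S)$.

Take a variable $x_J$ for each nonempty $J\subseteq[K]$, and variables $x'_n,\tau_n$ for each server. Define
$$\alpha_n=\begin{cases}x_{J_n},&J_n\ne\emptyset,\\ x'_n,&J_n=\emptyset,\end{cases}\qquad \beta_n=\begin{cases}0,&\theta\in Z_n,\\ \tau_n,&\theta\notin Z_n.\end{cases}$$
For $j\in S\setminus\{\theta\}$, let $\xi_j=x_{J_n}$ if $j\in J_n$ for some $n$, and let $\xi_j=0$ otherwise. This is well defined by condition 2. The row $v_n$ of server $n$ has the following entries:

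- $\beta_n$ in column $\theta$;
- $\alpha_n-\xi_j$ in column $j\in S\setminus\{\theta\}$;
- in column $k\notin S$, the value $0$ if $k\in Z_n$ and $1$ otherwise.

If $Z_n=[K]$, the row is zero and is dropped. Thus $f=N(1-z)$.

Let $\mathcal X$ consist of the points with distinct nonzero coordinates. At such a point, $v_n$ vanishes exactly on $Z_n$. Hence $v_n(x)\,\mathrm{diag}(\mu)$ is uniform among the vectors with zero set $Z_n$, and (D2) holds.

Put $\gamma_n=\beta_n-\alpha_n$. By condition 1,
$$v_n-v_1=(\alpha_n-\alpha_1)1_S+(\gamma_n-\gamma_1)e_\theta.$$
If $\theta\notin Z_n$, then $\gamma_n$ contains $\tau_n$, which occurs in no other $\gamma_{n'}$. The remaining $\gamma_n$ are negatives of distinct variables, by condition 3. So $\gamma_1,\dots,\gamma_N$ are linearly independent, and (D1) holds with $m=N-1$. Lemma 2 gives $C\ge(1-1/N)/(1-z)$. ∎

We now choose $u(Z)=u_{|Z|}$. For $c\in[M-1]$ let $\nu_c=\min\{N,\lfloor (M-1)/c\rfloor\}$. Set $u_K=1$ and $u_a=0$ for $t<a<K$. For $a=t,t-1,\dots,0$, set
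$$u_a=\sum_{c=1}^{M-1}\left(\frac N{\nu_c}-1\right)\binom{M-1}{c}u_{a+c+1}.\tag{10}$$

Fix $(\theta,S)$. For each $O\subseteq[K]\setminus S$, with $a=|O|$, and each $c\in[M-1]$, choose uniformly a family of $\nu_c$ disjoint $c$-subsets of $S\setminus\{\theta\}$. Form the list consisting of the sets $O\cup J\cup\{\theta\}$ for $J$ in the family, together with $N-\nu_c$ copies of $O$. This list is admissible. Spread a total weight of $\binom{M-1}{c}u_{a+c+1}/\nu_c$ evenly over the choices of the family.

A given $c$-set $J$ belongs to the family with probability $\nu_c/\binom{M-1}{c}$. Hence $O\cup J\cup\{\theta\}$ occurs with weight $u_{a+c+1}$. By (10), $O$ occurs with weight $u_a$.

Every set $Z$ not yet covered has $\theta\notin Z$ or $Z\cap S=\{\theta\}$. For such a set the constant list $(Z,\dots,Z)$ is admissible, and we give it weight $u_{|Z|}/N$. Lemma 3 now yields
$$N^\kappa\le1+\sum_{a=0}^t\binom Kau_a.\tag{11}$$

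It remains to estimate (11). For $N\ge M$, the coefficient of $u_{a+2}$ in (10) is $N-M+1$. The coefficient of $u_{a+3}$ is $\rho N+O(1)$, where $\rho=0$ if $M=2$, and otherwise
$$\rho=\binom{M-1}{2}\Big/\left\lfloor\frac{M-1}2\right\rfloor\le M-1.$$
All other coefficients are $O(N)$. Starting from $u_t=N-1$ and $u_{t-1}=0$, induction on $i$ gives
$$u_{t-2i}=N^{i+1}+O(N^i),\qquad u_{t-2i-1}=i\rho N^{i+1}+O(N^i).$$
So the right side of (11) is $N^{h+1}+O(N^h)$ when $t=2h$, and $(K+h\rho)N^{h+1}+O(N^h)$ when $t=2h+1$. Substituting into $1/C=(1-N^{-\kappa})/(1-1/N)$ gives (4). Together with (3), the same estimate gives $\kappa\to h+1$. ∎

**Example 1.** Let $K=5$ and $M=3$. Then $u_5=1$, $u_2=N-1$, $u_0=(N-1)(N-2)$, and the other weights are zero. Take $\theta=1$ and $S=\{1,2,3\}$. The nonconstant lists are
$$(\{1,2\},\{1,3\},\emptyset,\dots,\emptyset)\quad\text{and}\quad([5],\{4,5\},\dots,\{4,5\}),$$
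with weights $N-1$ and $1$, respectively. The other pairs appear in constant lists. We obtain
$$N^2\le N^\kappa\le N^2+7N-7,$$
whereas (1) gives only $N^\kappa\le N^3$.

## V. Proof of Theorem 2

For $N=2$ the stated bound exceeds $K$, so it follows from (1). Let $N\ge3$ and $s=\lceil\sqrt N\rceil+1$, so that $s\le N<s^2$.

Fix $(\theta,S)$ and draw a list as follows. Form $O$ by including each $k\notin S$ independently with probability $1/s$. Color the elements of $S\setminus\{\theta\}$ independently and uniformly with $s$ colors, and let $J^{(1)},\dots,J^{(s)}$ be the color classes. Then choose one of two options.

- With probability $N/s^2$, take the $s$ sets $O\cup J^{(c)}\cup\{\theta\}$, $c\in[s]$, and $N-s$ copies of $O\cup J^{(1)}$.
- Otherwise, take $N$ copies of $O\cup J^{(1)}$.

Both lists are admissible. The expected number of entries containing $\theta$ is $N/s$, and each color class contains each element independently with probability $1/s$. If lists are weighted by their probabilities, each set $Z$ therefore occurs with weight
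$$Ns^{-|Z|}(1-1/s)^{K-|Z|}.$$

The second option with $O=[K]\setminus S$ and $J^{(1)}=\emptyset$ has probability
$$\eta=(1-N/s^2)\,s^{-t}(1-1/s)^{M-1}\ \ge\ s^{-t-1}(1-1/s)^{M-1},$$
where we used $N\le(s-1)^2$. Remove this weight. In its place, give weight $N\eta/(N-1)$ to the admissible list with one copy of $[K]$ and $N-1$ copies of $[K]\setminus S$.

The only effect is to add $N\eta/(N-1)$ to the weight of $[K]$. The resulting function $u$ does not depend on $(\theta,S)$, so Lemma 3 gives $N^{-\kappa}\ge\eta/(N-1+\eta)\ge\eta/N$. Hence
$$\kappa\le1+(t+1)\log_Ns+(M-1)\log_N\frac{s}{s-1}.$$
Since $\sqrt N+1\le s<\sqrt N+2$,
$$\log_Ns\le\frac12+\frac2{\sqrt N\ln N},\qquad\log_N\frac s{s-1}\le\frac1{\sqrt N\ln N}.$$
The theorem follows because $2(t+1)+M-1\le2K$. ∎

## VI. Proof of Theorem 3

Both bounds come from one construction, which we describe first.

### A. Exterior-Power Blocks

Let $E=\mathbb Q^\ell$. For $g\in E^*$, let $\partial_g:\bigwedge^kE\to\bigwedge^{k-1}E$ denote contraction,
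$$\partial_g(v_1\wedge\cdots\wedge v_k)=\sum_i(-1)^{i-1}g(v_i)\,v_1\wedge\cdots\wedge\widehat{v_i}\wedge\cdots\wedge v_k.$$
It is linear in $g$, and for $g\neq0$ its kernel is $\bigwedge^k(\ker g)$. If $k\ge1$ and $\partial_g\omega=0$ for all $g$, then $\omega=0$.

We will choose functionals $g_i$ for $i\ne\theta$, functionals $g_\theta^{(n)}$ for $n\in[N]$, and a decomposition $E=U\oplus P$ with $\dim P=d$. They will satisfy two conditions.

**(E1)** The functionals $g_k$ for $k\notin S$, and $g_j-g_{j'}$ for $j,j'\in S\setminus\{\theta\}$, vanish on $P$.

**(E2)** For each $n$, consider the list $(g_1,\dots,g_K)$ with $g_\theta=g^{(n)}_\theta$. After multiplication of its entries by suitable nonzero rationals, its law does not depend on $(\theta,S)$.

Let $V$ be the space of linear forms in a large set of variables, and let $\tau_1,\dots,\tau_N$ be further variables. A *block* $b$ of order $k\in[\ell]$ at server $n$ is an injective linear map $\iota_b:\bigwedge^{k-1}E\to V$. It associates with $\omega\in\bigwedge^kE$ the row whose entries are
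$$\iota_b(\partial_{g_i}\omega)\ \text{ in column }i\ne\theta,\qquad\tau_n\,\iota_b\big(\partial_{g^{(n)}_\theta}\omega\big)\ \text{ in column }\theta.$$
The block contributes the $\binom\ell k$ rows given by the standard basis of $\bigwedge^kE$. Every server receives $w_k$ blocks of order $k$.

To specify the maps $\iota_b$, fix a basis of $P$, and let $\pi$ range over the wedge products of its subsets, including $\pi=1$. Then
$$\textstyle\bigwedge^{k-1}E=\bigoplus_\pi\big(\bigwedge^{k-1-\deg\pi}U\big)\wedge\pi.$$
Call $(b,\pi)$ a *slot* of level $j=k-\deg\pi$. Specifying $\iota_b$ amounts to specifying, for each slot, the map $\xi\mapsto\iota_b(\xi\wedge\pi)$ on $\bigwedge^{j-1}U$. Only levels $1\le j\le\ell-d+1$ matter. The number of slots of level $j\ge1$ at each server is
$$s_j=\sum_{i=0}^d\binom diw_{j+i},$$
where $w_k=0$ for $k>\ell$.

A *piece* of level $j$ is an injective linear map $\bigwedge^{j-1}U\to V$, and distinct pieces use disjoint sets of variables. For $1\le j\le\ell-d$ we create $s_j$ pieces, and each server places them bijectively in its slots of level $j$. Each slot of level $\ell-d+1$ receives a new piece of its own. A block *owns* the piece in its slot $\pi=1$.

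Extend the formula for $s_j$ to $j=0$, and define $w_0$ by $s_0=Nw_0$. Put $\Omega=\sum_{k=0}^\ell\binom\ell kw_k$.

**Lemma 4.** *If (E1) and (E2) hold and all rows are linearly independent over $\mathbb Q$, then $N^{-\kappa}\ge w_0/\Omega$.*

*Proof.* There are $f=N(\Omega-w_0)$ rows. Define the *interference* of a row to be its entries outside $S$, together with the differences of its entries in $S\setminus\{\theta\}$.

Take $\omega=\eta\wedge\pi$ with $\eta\in\bigwedge^jU$. For each functional $g$ in (E1) we have $\partial_g\omega=(\partial_g\eta)\wedge\pi$. So the interference of this row depends only on $\eta$ and on the piece in slot $(b,\pi)$, and it is zero if $j=0$. The interference of all rows thus spans a space of dimension at most
$$\sum_{j=1}^{\ell-d}\binom{\ell-d}{j}s_j=\Omega-s_0=\Omega-Nw_0,$$
by Vandermonde's identity.

The span of the rows therefore contains an interference-free subspace of dimension at least $m=f-(\Omega-Nw_0)=(N-1)\Omega$. Its elements have the form $\alpha1_S+\varphi e_\theta$, with $\alpha\in V$ and $\alpha+\varphi\in\sum_n\tau_nV$. Since $V\cap\sum_n\tau_nV=0$, the map from this subspace to $\varphi$ is injective. This proves (D1).

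For (D2), let $\mathcal X$ be the set of points at which every $\tau_n$ is nonzero. A server uses each piece at most once, so its maps $\iota_b$ are injective with independent images. This remains true modulo every large prime. Evaluated at a random point, they become independent uniform linear functionals, whatever the other choices are. The factor $\tau_n$ and the rational multiples in (E2) are absorbed by $\mu$. Hence (D2) holds, and Lemma 2 gives $C\ge(1-1/N)/(1-w_0/\Omega)$. ∎

To check independence, consider a vanishing combination of rows, and let $\omega_b$ be the element contributed by block $b$. The $\tau_n$ are distinct variables, and the blocks of one server have independent images. Column $\theta$ therefore gives
$$\partial_{g_\theta^{(n)}}\omega_b=0\quad\text{for every block }b\text{ at server }n.\tag{12}$$
In both schemes below there will be a vector $y$ in the chosen basis of $P$ such that
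$$\omega_b=\eta_b+\eta'_b\wedge y\ \text{ with }\eta_b,\eta_b'\in\textstyle\bigwedge U,\qquad\displaystyle\sum_b\iota_b(\partial_g\omega_b)=0\ \text{ for all }g\in E^*.\tag{13}$$
Apply (13) with a functional that vanishes on $U$ and equals $1$ on $y$, and then with all functionals that vanish on $P$. Separating the variables of different pieces, we find that for every piece,
$$\sum_{b\text{ owns it}}\eta'_b=0,\qquad\sum_{b\text{ owns it}}\eta_b+\sum_{b\text{ holds it in slot }y}\eta'_b=0.\tag{14}$$

### B. Proof of $\kappa\le K/2$

Let $\ell=K$ and let the $g_i$ be the coordinate functionals, with $g_\theta^{(n)}=g_\theta$ for all $n$. Let $y=1_{S\setminus\{\theta\}}$, let $P$ have basis $e_\theta,y$, and let $U$ be a complement of $\langle y\rangle$ in $\ker g_\theta$. Conditions (E1) and (E2) hold.

Choose positive integers $w_k$ satisfying the recursion of [9],
$$s_j=w_j+2w_{j+1}+w_{j+2}=Nw_j,\qquad0\le j\le K-2.\tag{15}$$
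For $1\le j\le K-2$, divide the $Nw_j$ pieces of level $j$ into $N$ equal groups, and let the blocks of server $n$ own group $n$. Then no piece has more than one owner.

By (12), $\omega_b\in\bigwedge(U\oplus\langle y\rangle)$. The other columns and (12) give the second part of (13). The first equation of (14) now forces every $\eta'_b$ to vanish, and the second forces every $\eta_b$ to vanish. So the rows are independent.

The real sequence $w_k=(\sqrt N-1)^k$ solves (15) and has $w_0/\Omega=N^{-K/2}$. Approximate its last two terms by positive rationals, run (15) backwards, and clear denominators. This gives integer solutions with $w_0/\Omega$ arbitrarily close to $N^{-K/2}$. Lemma 4 yields $\kappa\le K/2$.

### C. Proof of (5)

Let $\ell=r$, and identify $E$ with the polynomials in $X$ of degree less than $r$. Assign the points $1,\dots,K+N-1$, in uniformly random order, to the labels $a_i$ for $i\ne\theta$ and $a_\theta^{(n)}$ for $n\in[N]$. Put
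$$y=\prod_{k\notin S}(X-a_k),\qquad P=\langle y\rangle,$$
and let $U$ be any complement of $P$. For $v\in E$ define
$$g_k(v)=v(a_k)\ \ (k\notin S),\qquad g_j(v)=\frac{v(a_j)}{y(a_j)}\ \ (j\in S\setminus\{\theta\}),\qquad g_\theta^{(n)}(v)=v\big(a_\theta^{(n)}\big).$$
Condition (E1) is immediate. The $K$ evaluation points of each server form a uniformly random list of distinct points, so (E2) holds. The $K-1\ge r$ functionals $g_i$ with $i\ne\theta$ span $E^*$, so (13) holds.

Take
$$w_k=(N-1)^kw_0\quad(k\le r-1),\qquad w_r=(N/o-1)\,w_{r-1},$$
where $w_0$ is a positive multiple of $o\binom{N-1}{o-1}$. For $j\le r-2$ we have $s_j=Nw_j$, and each piece of level $j\ge1$ is given one owner as before.

At level $r-1$ there are $s_{r-1}=Nw_{r-1}/o$ pieces. Assign $w_{r-1}/\binom{N-1}{o-1}$ of them to each set of $o$ servers, to be owned by one block at each of those servers. This fills exactly the $w_{r-1}$ slots with $\pi=1$ of level $r-1$ at each server. The remaining pieces fill its other slots.

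Pieces of level other than $r-1$ have at most one owner. So (14) gives $\eta'_b=0$ for every block of order other than $r-1$. A piece of level $r-1$ is held in slot $y$ only by blocks of order $r$. For such a piece, (14) therefore gives
$$\sum_{b\text{ owns it}}\omega_b=0.$$
By (12), the term from server $n$ lies in the line $\bigwedge^{r-1}(\ker g_\theta^{(n)})$. The map $\omega\mapsto(v\mapsto v\wedge\omega)$ identifies $\bigwedge^{r-1}E$ with $E^*$, and it sends this line to $\langle g_\theta^{(n)}\rangle$. Evaluations at $o\le r$ distinct points are linearly independent, so each of these $\omega_b$ is zero.

Now all $\eta'_b$ vanish, and (14) makes the remaining $\eta_b$ vanish. The rows are independent. Finally,
$$\frac{\Omega}{w_0}=N^r-(N-1)^r+\left(\frac No-1\right)(N-1)^{r-1}=N^r-\left(1-\frac1o\right)N(N-1)^{r-1},$$
and Lemma 4 gives (5). ∎

## VII. Proof of Theorem 4

### A. Two Servers and $M=K-1$

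With $N=r=2$, (5) gives $2^\kappa\le3$, that is, $C\ge3/4$.

For the converse, fix $(\theta,S)$ and $j\in S\setminus\{\theta\}$. Given $\mathcal R$, the side information $Y$ is independent of $W_{S\setminus\{j\}}$. Hence
$$I_*(A_n;Y\mid W_\theta)\le I_*(A_n;Y\mid W_{S\setminus\{j\}})=I_*(A_n;W_j\mid W_{S\setminus\{j\}}).$$
The first inequality of (7) with $T=\emptyset$, together with (6), now gives
$$F(\emptyset)\ge L+\frac1N\Big(F(\{\theta\})-F(S\setminus\{j\})+F(S)\Big).\tag{16}$$

Let $F_i$ be the average of $F(T)$ over the sets of size $i$, and put $d_i=F_{i-1}-F_i$. By (9), $0\le d_1\le\cdots\le d_K$, and $\sum_id_i=F_0$. Averaging (16) over $(\theta,S,j)$ gives
$$F_0\ge L+\frac{F_0-d_1-d_M}{N}.$$
For $M=K-1\ge3$,
$$2(d_1+d_M)\le d_1+d_2+d_{K-1}+d_K\le F_0.$$
With $N=2$ we obtain $F_0\ge L+F_0/4$, so $D\ge4L/3$.

### B. The Case $M=2$

The converse is (3). For achievability we use the following result of Banawan and Ulukus [9, Theorem 1 and Corollary 3]. Over a sufficiently large field and for a suitable message length, two of $K$ independent messages can be retrieved from $N$ servers, with the pair kept private, at sum rate $(1+1/(2N))^{-1}$ if $K=3$, and at sum rate $(1-1/N)/(1-N^{-K/2})$ if $K$ is even.

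We apply this to the half-messages used in [6]. View $W_k$ as a pair $(W_k',W_k'')$ of vectors of equal length over a large extension of $\mathbb F_q$, and split $Y$ as $(Y',Y'')$ in the same way. Fix distinct elements $a_1,\dots,a_K$ of the extension, and put $X_k=W_k'+a_kW_k''$.

For $S=\{i,j\}$ the user privately retrieves $X_i$ and $X_j$, whose total size is $L$. Then
$$Y'+a_iY''-\lambda_iX_i=\lambda_j(W_j'+a_iW_j'').$$
Together with $X_j$ this determines $W_j$, and $Y$ then determines $W_i$. Each query is independent of $S$ and is generated without using $\theta$, so the scheme is private and has the stated rate. ∎

## VIII. Conclusion

The rate of Kazemi et al. for multi-server PIR-PCSI-II is not optimal for any $2\le M\le K-1$. With many servers, the effective number of messages tends to $\lfloor (K-M)/2\rfloor+1$ rather than $K-M+1$.

We have not determined the exact capacity for finite $N$ outside the cases of Theorem 4. Two gaps remain in particular. When $K-M$ is odd, the coefficient of $N^{-h-1}$ in the download cost is only known to lie between $1/2$ and $1-1/(K+h(M-1))$. When $N$ is small and $M$ is large, our bounds on $\kappa$ can differ by a factor close to two. It would also be useful to know how much of the gain survives over small fields, and whether it survives when the coefficients must be kept private.

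## Appendix: Proof of Lemma 2

The design has finitely many outcomes. After rescaling the vectors in (D1), there is therefore a constant $B$ such that each of them is an integer combination of rows whose coefficients have absolute values summing to at most $B$, and each $\varphi_i$ has degree at most $B$. For all large primes $p$, every denominator is invertible modulo $p$, and the $\varphi_i$ remain linearly independent over $\mathbb F_p$.

Fix $0<\epsilon<1$. Take $q=p$ and $L=1$, and put
$$G=\lfloor p^{(1-\epsilon)/m}\rfloor,\qquad\Delta=\lceil p^{1/m+2\epsilon}\rceil.$$

*Queries and answers.* The user sets $\mu_k=\lambda_k$ for $k\in S$, and draws $\mu_k$ uniformly from $\mathbb F_p^\times$ for $k\notin S$. Then $\mu$ is uniform and independent of $(\theta,S)$. The user also draws an outcome of the design and a point $x\in\mathcal X$, and sends
$$\widetilde Q_n=\Gamma_n(x)\,\mathrm{diag}(\mu)$$
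to server $n$. By (D2), the law of $\widetilde Q_n$ does not depend on $(\theta,S)$. For each row $c$ of $\widetilde Q_n$, the server computes $v=\sum_kc_kW_k$ as an element of $\{0,\dots,p-1\}$ and returns $\lfloor\Delta v/p\rfloor$.

*Decoding.* Call the draw *bad* if $\sum_ia_i\varphi_i(x)=0$ in $\mathbb F_p$ for some nonzero $a\in\mathbb Z^m$ with all $|a_i|\le G$. By the Schwartz–Zippel lemma and the density of $\mathcal X$, for every $(\theta,S)$,
$$\Pr(\text{bad}\mid\theta,S)\le(2G+1)^m\,\frac{2B}p=O(p^{-\epsilon}).\tag{17}$$

Suppose the draw is not bad, and two databases $W,W'$ give the same answers and the same $Y$. Put $\delta=\mu_\theta(W_\theta-W'_\theta)$. For each row, the two values of $v$ differ by less than $p/\Delta$. The $i$th combination in (D1) evaluates to
$$\alpha_i(x)Y+\varphi_i(x)\mu_\theta W_\theta.$$
Hence $\varphi_i(x)\delta$ is congruent modulo $p$ to an integer of absolute value at most $Bp/\Delta$.

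If $\delta\ne0$, then the residues $\sum_ia_i\varphi_i(x)\delta$ for $a\in\{0,\dots,G\}^m$ are distinct, and there are more than $p^{1-\epsilon}$ of them. But each is represented by an integer of absolute value at most
$$mGBp/\Delta\le mBp^{1-2\epsilon}.$$
This is impossible for large $p$. So $\delta=0$, and the answers and $Y$ determine $W_\theta$.

*Bad draws.* The query to server 1 carries one additional flag. If the flag is set, the server also returns all $K$ messages. Define
$$\beta_{\theta,S}(Q)=\Pr(\text{bad}\mid\widetilde Q_1=Q,\theta,S),\qquad\beta(Q)=\max_{\theta,S}\beta_{\theta,S}(Q).$$
The user sets the flag on every bad draw. On other draws, the user sets it with probability $(\beta-\beta_{\theta,S})/(1-\beta_{\theta,S})$, evaluated at $\widetilde Q_1$.

Given $\widetilde Q_1=Q$, the flag is then set with probability $\beta(Q)$ for every $(\theta,S)$. The other servers' queries are unchanged. So privacy is perfect and decoding never fails. Since $\widetilde Q_1$ has the same law for all $(\theta,S)$, (17) gives
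$$\Pr(\text{flag})\le\sum_{\theta,S}\Pr(\text{bad}\mid\theta,S)=O(p^{-\epsilon}).$$

*Rate.* The average download is at most $f\log_p\Delta+K\Pr(\text{flag})$, which tends to $f(1/m+2\epsilon)$ as $p\to\infty$. Letting $\epsilon\to0$ proves the lemma. ∎
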